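\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_w}

\title{Short Proofs for Anscombe's Paradox and Condorcet Winners\\ Under Weighted Binary Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group decides on several binary issues, each carrying a commonly agreed weight. The \emph{issue-wise majority} (IWM) proposal may be rejected by most of the group, which is \emph{Anscombe's paradox}. Baharav, Constantinescu and Wattenhofer proved that some proposal agreeing with IWM on more than half of the weight always survives the vote, and that some such proposal wins outright if a relevant issue is not tied. We derive both assertions from a single expectation over a uniformly random proposal. The same identity yields a polynomial-time algorithm for finding a surviving proposal, which they left open.

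We also give direct proofs of their two theorems on Condorcet winners: existence is co-NP-hard to decide, and it is guaranteed under single-switch preferences.
\end{abstract}

\section{Introduction}

A committee often settles its business one item at a time and then ratifies the resulting package. The two stages can disagree. Suppose five board members hold the following views on four projects, the first of which matters twice as much as each of the others:
\begin{center}
\begin{tabular}{c|cccc}
 & Project 1 & Project 2 & Project 3 & Project 4\\
Weight & $2/5$ & $1/5$ & $1/5$ & $1/5$\\ \hline
$v_1$ & $+1$ & $-1$ & $-1$ & $-1$\\
$v_2$ & $-1$ & $+1$ & $+1$ & $-1$\\
$v_3$ & $-1$ & $-1$ & $-1$ & $+1$\\
$v_4$ & $+1$ & $+1$ & $+1$ & $+1$\\
$v_5$ & $+1$ & $+1$ & $+1$ & $+1$
\end{tabular}
\end{center}
Each project passes by three votes to two. Yet the first three members disagree with the full package on most of the weight, so they vote it down. This is Anscombe's paradox~\cite{Ans}. Here a small concession suffices: without Project 4, the package passes by four votes to one.

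How large can the necessary concession be? And when does the original package withstand every rival? Baharav, Constantinescu and Wattenhofer~\cite{BCW} studied both questions. We give simpler proofs of their answers.

\subsection{Our Contribution}

Our main target is the majority-support theorem for external weights~\cite[Theorem 11]{BCW}, whose proof is the most involved in that paper. Since the paper has several headline results, we also reprove its two theorems on Condorcet winners~\cite[Theorems 1 and 4]{BCW}. All three are proved at full strength, and the only outside fact used for them is the NP-hardness of \textsc{Vertex Cover}. We do not revisit the results on recognizing restricted domains, on internal weights, or on the Rule of Three-Fourths.

\paragraph{Majority-supported proposals.}
The proof in~\cite{BCW} samples from the proposals close to IWM. The natural symmetry between voters does not preserve this set. The proof therefore divides proposals into four types for each voter, splices two bijections into a third, and uses the result to compare two random experiments. A separate counting claim handles strict support.

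We sample from \emph{all} proposals and restrict to the close ones only in the last step. The symmetry is then a plain change of variables, and the expectation can be evaluated directly (Theorem~\ref{th:main}). No types, spliced bijections or second experiment are needed, and strict support is read off the same formula. As a by-product, we answer the first open question of~\cite{BCW}: a weakly supported close proposal can be found in polynomial time, even for weights written in binary (Theorem~\ref{th:alg}).

\paragraph{Condorcet winners.}
Hardness is proved in~\cite{BCW} by passing from exact cover to a unanimity problem and then to a majority problem. We give one reduction from \textsc{Vertex Cover}, whose analysis is a single double inequality (Theorem~\ref{th:hard}). For single-switch preferences, we compare IWM directly with an arbitrary rival, with no detour through Anscombe's paradox on subinstances (Theorem~\ref{th:ssw}). These two proofs stay closer to earlier ones, and the gain is more modest.

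\subsection{Further Related Work}

Fritsch and Wattenhofer~\cite{FW} obtained the first unweighted majority-support guarantee, using identities for binomial sums. Constantinescu and Wattenhofer~\cite{CW} allowed abstentions, introduced the argument with two experiments, and derandomized it. The proof in~\cite{BCW} adapts theirs to weights and is the simplest earlier proof we know. The idea of multiplying a proposal's support by its net agreement with IWM appears in all three papers, and we keep it. Our change of variables is the first of the bijections in~\cite{BCW}. The numbers $\beta_j$ in our proof are Chow parameters~\cite{Chow}, which coincide with Banzhaf indices when there are no ties. Their non-negativity is standard~\cite[Chapter 2]{OD}.

The unanimity problem was shown to be hard by Elkind, Ghosh and Goldberg~\cite{EGG}, and~\cite{BCW} contains a shorter reduction credited to Elkind. Earlier, Alon et al.~\cite{Alon} proved hardness of essentially the same problem in a different language, starting from \textsc{Hitting Set}. Our dummy issues come from the latter two reductions. Both use a distinguished issue to fix the balance between real and dummy issues, whereas in ours an ordinary edge does this. Padding with voters who approve everything is taken from~\cite{BCW}.

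The single-switch condition is due to Laffond and Lain\'e~\cite{LL}, as is the observation that a Condorcet winner must be an IWM. Our proof of Theorem~\ref{th:ssw} recasts the summation by parts of~\cite{BCW}, which builds on their argument.

\section{Model and Notation}

Write $[m]=\{1,\dots,m\}$ and $\B=\{\pm1\}$. Let $\one$ be the all-ones vector and let $\sgn 0=0$. There are $n$ voters and $t$ issues. Voter $i$ has opinions $v_i\in\B^t$, and these vectors are the rows of the \emph{profile}. The issues have \emph{external weights} $w_1,\dots,w_t\ge0$, which sum to $1$ and are shared by all voters. An instance is \emph{unweighted} if the weights are equal.

A \emph{proposal} is a vector $p\in\B^t$. The \emph{balance} of issue $j$ is $b_j=\sum_i v_{i,j}$, and the majority on $j$ is \emph{strict} if $b_j\ne0$. Proposal $p$ is an \emph{IWM} if $b_jp_j\ge0$ for all $j$. Put $\ip{u}{v}=\sum_j w_ju_jv_j$. For $u,v\in\B^t$, the distance $d_H(u,v,w)$ is the total weight of the issues on which they differ, so $\ip{u}{v}=1-2d_H(u,v,w)$.

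Between two proposals, a voter chooses the closer one and abstains in a tie. The margin of $p$ over $q$ is thus $\sum_i\sgn\ip{v_i}{p-q}$. We call $p$ a \emph{Condorcet winner} if this margin is non-negative for every $q$.

Voter $i$ \emph{supports} $p$ if $\ip{v_i}{p}>0$ and \emph{opposes} it if $\ip{v_i}{p}<0$. The net support of $p$ is
\[
F(p)=\sum_{i=1}^n\sgn\ip{v_i}{p}.
\]
We call $p$ \emph{weakly majority-supported} if $F(p)\ge0$, and \emph{strictly majority-supported} if $F(p)>0$.

None of these notions is affected if we negate an issue in all votes and proposals, or reorder the issues together with their weights.

\section{Complexity of Deciding Whether a Condorcet Winner Exists}

We begin with the hardness result. Recall that \textsc{Vertex Cover} asks whether a graph $G=(V,E)$ has a set of at most $k$ vertices meeting every edge, and that it is NP-hard~\cite{Karp}.

\begin{theorem}[{\cite[Theorem 1]{BCW}}]\label{th:hard}
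It is co-NP-hard to decide whether a Condorcet winner exists, even for unweighted instances with an odd number of voters.
\end{theorem}

\begin{proof}
Take an instance $(G,k)$ of \textsc{Vertex Cover}. We may assume that $1\le k\le|V|-3$ and that every vertex lies on some but not all edges. (Delete isolated vertices, cap $k$ at $|V|$, then add three disjoint edges on new vertices and raise $k$ by $3$.)

The issues are $V\cup D$, where $D$ is a set of $k-1$ dummies. We describe each voter by the set of issues she rejects:
\begin{itemize}
\item one voter rejects $V$;
\item for each edge $e$, one voter rejects $e\cup D$ and one rejects nothing.
\end{itemize}
There are $2|E|+1$ voters, and each issue is rejected by at most $|E|$ of them. So a proposal with a $-1$ entry loses to the proposal obtained by changing that entry, and only $\one$ can be a Condorcet winner.

Consider a rival $p\ne\one$ and let $S$ be the set of issues it rejects. Put $C=S\cap V$ and $\delta=|C|-|S\cap D|$. A voter rejecting $A$ chooses $p$ over $\one$ exactly when $|S\cap A|>|S\setminus A|$. The $|E|$ voters rejecting nothing choose $\one$. Hence $p$ defeats $\one$ if and only if the other $|E|+1$ voters all choose $p$, that is,
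\begin{equation}\label{eq:cover}
0<\delta<2|C\cap e|\qquad\text{for every }e\in E.
\end{equation}

If $G$ has a cover of size at most $k$, enlarge it to a cover $C$ of size $k$. Then $S=C\cup D$ has $\delta=1$ and satisfies~\eqref{eq:cover}.

Conversely, \eqref{eq:cover} implies that $C$ is a cover and that $\delta\le3$. Thus $|C|\le k-1+\delta<|V|$, so some edge has an endpoint outside $C$. For that edge, \eqref{eq:cover} forces $\delta=1$, whence $|C|\le k$.

A Condorcet winner therefore exists exactly when $(G,k)$ is a no-instance.
\end{proof}

\section{The Single-Switch Domain}

A profile is \emph{single-switch} if, after negating some columns and reordering the columns, the $+1$ entries of each row form a prefix or a suffix. We show that on such rows the choice between two given proposals is a linear function of the row. The margin is then determined by the balances.

\begin{theorem}[{\cite[Theorem 4]{BCW}}]\label{th:ssw}
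For a single-switch profile and any external weights, all IWM proposals are Condorcet winners.
\end{theorem}

\begin{proof}
For $0\le k\le t$, let $e_k\in\B^t$ be $+1$ on exactly the first $k$ issues. We may assume that every vote has the form $\pm e_k$. Fix an IWM $p$ and any proposal $q$, and set
\[
g(v)=\sgn\ip{v}{p-q},\qquad c_j=\tfrac12\bigl(g(e_j)-g(e_{j-1})\bigr).
\]
Since $g$ is odd and $e_0=-e_t$, telescoping gives
\[
\sum_{j\le k}c_j-\sum_{j>k}c_j=g(e_k)-\tfrac12\bigl(g(e_0)+g(e_t)\bigr)=g(e_k).
\]
So $g(v)=\sum_jc_jv_j$ holds for $v=e_k$, and by oddness for $v=-e_k$. Summing over the voters, the margin of $p$ over $q$ is $\sum_jc_jb_j$.

Passing from $e_{j-1}$ to $e_j$ changes $\ip{v}{p-q}$ by $2w_j(p_j-q_j)$, a non-negative multiple of $p_j$. Hence $c_jp_j\ge0$. As also $b_jp_j\ge0$, every term $c_jb_j$ is non-negative.
\end{proof}

\section{Anscombe's Paradox}

On general profiles an IWM may lack majority support, so we look for a supported proposal near it. Following~\cite{BCW}, call an issue \emph{relevant} if it belongs to an inclusion-minimal set of issues of total weight greater than $1/2$. In particular, relevant issues have positive weight.

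\subsection{Existence of Representative Majority-Supported Proposals}

\begin{theorem}[{\cite[Theorem 11]{BCW}}]\label{th:main}
For every instance with external weights and every IWM $p_{\mathrm{IWM}}$, some weakly majority-supported proposal $p$ satisfies $d_H(p,p_{\mathrm{IWM}},w)<1/2$. If some relevant issue has a strict majority, then $p$ can be chosen strictly majority-supported.
\end{theorem}

\begin{proof}
Negate issues so that $p_{\mathrm{IWM}}=\one$. Then all $b_j\ge0$. With $L(p)=\sum_jw_jp_j$, the distance condition reads $L(p)>0$.

For $x$ uniform in $\B^t$, let $\beta_j=\E[x_j\sgn L(x)]$. This is half the average drop in $\sgn L(x)$ when $x_j$ is switched from $+1$ to $-1$. The drop is never negative, so $\beta_j\ge0$. If $j$ belongs to a minimal set $T$ of weight greater than $1/2$, the drop is positive at the vector that is $+1$ exactly on $T$. So $\beta_j>0$ for relevant $j$.

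Now let $p$ be uniform in $\B^t$ and fix a voter $i$. The vector $x=(v_{i,1}p_1,\dots,v_{i,t}p_t)$ is also uniform, and it satisfies $\ip{v_i}{p}=L(x)$ and $p_j=v_{i,j}x_j$. Therefore
\[
\E\bigl[p_j\sgn\ip{v_i}{p}\bigr]=v_{i,j}\beta_j.
\]
Multiplying by $w_j$ and summing over $i$ and $j$ gives
\begin{equation}\label{eq:main}
\E[L(p)F(p)]=\sum_{j=1}^t w_jb_j\beta_j\ge0,
\end{equation}
with strict inequality if some relevant issue has $b_j>0$.

Both $L$ and $F$ are odd, so $LF$ takes the same value at $p$ and $-p$. Hence the sum of $LF$ over the set $\{p:L(p)>0\}$ is half its sum over $\B^t$. This set is non-empty, as it contains $\one$. By~\eqref{eq:main}, one of its members has $F(p)\ge0$, and one has $F(p)>0$ if the inequality is strict.
\end{proof}

\subsection{Finding Representative Majority-Supported Proposals}

Baharav et al.\ ask whether their theorem can be made algorithmic, and they suggest that pseudo-polynomial time should be attainable. Because $F$ is integer-valued, inequality~\eqref{eq:main} leaves enough slack to find a weakly supported proposal in polynomial time. The strict case behaves differently.

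\begin{theorem}\label{th:alg}
Let the weights be rationals written in binary. Given an instance and an IWM $p_{\mathrm{IWM}}$, a weakly majority-supported $p$ with $d_H(p,p_{\mathrm{IWM}},w)<1/2$ can be found in deterministic polynomial time. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds a strictly majority-supported proposal whenever some relevant issue has a strict majority.
\end{theorem}

The proof is in Appendix~\ref{app:alg}. None of the preceding proofs depends on it.

\section{Conclusion and Future Work}

Theorems~\ref{th:ssw} and~\ref{th:main} hold for the same reason. A voter's decision is a non-linear function of her opinions, but it becomes linear when we restrict to single-switch votes, or when we average it against $L$ over all proposals. The signs of the balances then settle the matter. Both arguments need a common weight vector. Under internal weights, the numbers $\beta_j$ vary from voter to voter, and it would be interesting to know whether they help to close the remaining gaps between the bounds of~\cite{BCW}.

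\appendix
\section{Finding Representative Majority-Supported Proposals}\label{app:alg}

This appendix proves Theorem~\ref{th:alg}. As in the unweighted case~\cite{CW}, we derandomize an averaging argument. The required conditional expectations are only estimated, by thinning lists of partial sums. This idea comes from approximate knapsack counting~\cite{GKM,SVV}, and the thinning rule from~\cite{MP}.

\begin{proof}[Proof of Theorem~\ref{th:alg}]
Keep the normalization and notation from the proof of Theorem~\ref{th:main}, and put $H=LF+|L|$. It suffices to find $p$ with $H(p)>0$. Indeed, then $L(p)\ne0$, and since $H$ is even we may negate $p$ if necessary so that $L(p)>0$. Now $L(p)(F(p)+1)>0$, so the integer $F(p)$ is non-negative. By~\eqref{eq:main},
\[
\E[H]\ge\E|L|\ge\max_j\E[p_jL(p)]=\max_jw_j\ge1/t.
\]

\emph{Estimating expectations.} Let $Z=a_0+\sum_{j=1}^ra_jx_j$, where $r\le t$, $\sum_{j=0}^r|a_j|\le1$, and $x$ is uniform in $\B^r$. Start with a list of $N$ copies of $a_0$. For $j=1,\dots,r$, replace every entry $s$ by the two entries $s\pm a_j$, sort, and keep the entries in even positions.

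Compare the cumulative distribution function of the list with that of the corresponding partial sum of $Z$. Doubling replaces each function by the average of the same two shifts of itself, so their maximum difference does not grow. Thinning adds at most $1/(2N)$ to it. The final difference is thus at most $t/(2N)$. Both $\sgn z$ and $|z|$ have total variation $2$ on $[-1,1]$. By summation by parts, their averages over the final list are within $t/N$ of $\E[\sgn Z]$ and $\E|Z|$, respectively.

\emph{Fixing the coordinates.} Suppose some coordinates of $p$ are fixed. Apply these estimates to each term of
\[
H(p)=|L(p)|+\sum_{i,j}w_jp_j\sgn\ip{v_i}{p},
\]
averaging over the two values of $p_j$ in the $(i,j)$ term if $p_j$ is still free. This gives the conditional expectation of $H$ to within $\eta=(n+1)t/N$.

Fix $p_1,\dots,p_t$ in turn, each time choosing the value with the larger estimate. Each choice lowers the true conditional expectation by at most $2\eta$. With $N=4(n+1)t^3$, the final proposal has
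\[
H(p)\ge1/t-2t\eta=1/(2t)>0.
\]
All list entries are signed sums of input weights, so the running time is polynomial in the input length.

\emph{Strict support.} The NP-hard problem \textsc{Partition}~\cite{Karp} asks whether positive integers $a_1,\dots,a_r$ can be split into two parts of equal sum. Take issues $0,1,\dots,r$ with weights proportional to $\frac12,a_1,\dots,a_r$, and two voters, $\one$ and $(+1,-1,\dots,-1)$. Issue $0$ has a strict majority. If an equal split exists, then either part together with issue $0$ is a minimal set of more than half the weight, so issue $0$ is relevant. Writing $A=\sum_{j\ge1}a_jp_j$, we have
\[
F(p)=\sgn(p_0/2+A)+\sgn(p_0/2-A),
\]
which vanishes unless $A=0$. Every strictly supported proposal therefore exhibits an equal split. Running the supposed algorithm up to its time bound and checking its output would decide \textsc{Partition}.
\end{proof}

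\end{document}
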